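# Cascading gauge theory in an arbitrarily slowly accelerating universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the chirally symmetric type IIB dual of the cascading $SU(N+M)\times SU(N)$ gauge theory in de Sitter space-time. Expansion is known to resolve the Klebanov–Tseytlin singularity perturbatively, when the Hubble parameter $H$ is far above the strong coupling scale $\Lambda$. Numerical work has indicated that the smooth solutions end at $H\approx0.7\Lambda$. We prove that they exist for every $H>0$, and that each has a regular apparent horizon of positive area density. We also obtain a two-sided relation between $H/\Lambda$ and the D3-brane charge at the tip, valid for all such solutions. As $H\to0$ the geometry develops a fivebrane throat of length of order $\Lambda^2/H^2$, and the string coupling at the tip and the horizon entropy become exponentially small in $\Lambda^2/H^2$.

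## 1. Introduction

In gauge/gravity duality [1] the space-time on which the gauge theory lives enters as a boundary condition. Changing it can remove a singularity deep in the bulk. A standard test case is the Klebanov–Tseytlin (KT) geometry [2] of fractional D3-branes on the conifold. In Minkowski space its naked singularity is removed by chiral symmetry breaking [3].

Buchel [4] proposed to remove the singularity without breaking chiral symmetry, by placing the gauge theory in de Sitter space-time. The radial equations are those of the theory on $S^4$, which Buchel and Tseytlin [5] had solved to first order in the fractional brane backreaction. On this basis it was argued in [4] that the singularity is resolved for large enough $H$, and that it returns when $H$ is lowered sufficiently.

Later work supported this picture. Buchel and Galante [6] constructed the solutions numerically down to $H\sim\Lambda$. In [7], where they are called TypeA$_s$, they were continued to their apparent horizons. The horizon curvature was found to grow rapidly as $H$ decreases, and an extrapolation placed its divergence at $H\approx0.7\Lambda$. The phase diagrams of [7, 8] accordingly contain no solution with nonzero entropy density below that value.

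Here we prove that classical supergravity has no such threshold: **a smooth TypeA$_s$ solution with a regular apparent horizon exists for every $H/\Lambda>0$.** We use neither a small parameter nor numerics. We also show that the tip shrinks exponentially in $\Lambda^2/H^2$. Over a limited range of $H$, this would be hard to distinguish from a collapse at finite $H$.

The main step is to find two functions, describing the squashing and the size of $T^{1,1}$, which obey a maximum principle at every value of the D3 charge. Existence then follows by Ważewski's topological method [9]. Existence theorems for conifold backgrounds with flux were recently obtained in [10], for first-order supersymmetric equations without five-form flux. Our equations are second order and the solutions are not supersymmetric. A long fivebrane region inside a cascading geometry is familiar from the supersymmetric baryonic branch [11], although the throat found here is a different one.

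Section 2 gives the equations and the precise result. Section 3 derives the maximum principle, and section 4 follows a solution from the tip to the boundary. We prove existence in section 5 and construct the apparent horizon in section 6. Section 7 discusses consequences and open questions.

## 2. Supergravity dual of the cascading theory in de Sitter space-time

We use the ansatz of section 4 of [4] with a different radial coordinate. The Einstein frame metric is

$$
ds_{10}^2=H^2a^2\,(-dt^2+e^{2Ht}d\bar x^2)+c^2(d\tau^2+e_\psi^2)+b^2\sum_{i=1}^2(e_{\theta_i}^2+e_{\phi_i}^2), \tag{2.1}
$$

where $e_\psi=\frac13(d\psi+\sum_i\cos\theta_i\,d\phi_i)$, $e_{\theta_i}=d\theta_i/\sqrt6$ and $e_{\phi_i}=\sin\theta_i\,d\phi_i/\sqrt6$. With $\omega=e_{\theta_1}\wedge e_{\phi_1}-e_{\theta_2}\wedge e_{\phi_2}$, the fluxes are

$$
F_3=P\,e_\psi\wedge\omega,\qquad H_3=\frac{dK}{2P}\wedge\omega,\qquad F_5=(1+\star)\,K\,{\rm vol}_{T^{1,1}} .
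$$

Here $P=\frac92M\alpha'>0$. The functions $a,b,c,K$ and the dilaton $\Phi$ depend only on $\tau$. From now on a prime denotes $d/d\tau$. Set $G=P^2e^\Phi$ and

$$
\alpha=\frac{a'}a,\quad \beta=\frac{b'}b,\quad \gamma=\frac{c'}c,\quad m=\alpha+\beta,\quad p=\Phi',\quad x=\frac{K'}{2G},
$$

$$
\rho=\frac{c^2}{a^2},\qquad \eta=\frac{c^2}{b^2},\qquad q=\frac K{b^4},\qquad j=\frac G{b^4},\qquad {\cal D}=\frac d{d\tau}+4m .
$$

The variables of [4] are given by $e^z=Ha$, $e^{y+w}=Hab$, $e^{y-4w}=Hac$ and $du=-d\tau/(Hab)^4$. The type IIB equations derived in [4, 5] become

$$
\begin{aligned}
{\cal D}\alpha&=3\rho+\tfrac14q^2+\tfrac14j(1+x^2),\\
{\cal D}\beta&=6\eta-2\eta^2-\tfrac14q^2-\tfrac14j(1+x^2),\\
{\cal D}\gamma&=4\eta^2-\tfrac14q^2-\tfrac14j(3-x^2),\\
{\cal D}p&=j(1-x^2),\qquad\qquad x'=q-4\alpha x .
\end{aligned} \tag{2.2}
$$

The first-order constraint is

$$
12(\xi^2-\rho)=X-V, \tag{2.3}
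$$

where

$$
\xi=\alpha+\tfrac13(4\beta+\gamma),\qquad V=\tfrac12q^2+j+4\eta^2-24\eta,
$$

$$
X=4\beta^2+\gamma^2+\tfrac13(4\beta+\gamma)^2+\tfrac12p^2+jx^2 .
$$

The difference of the two sides of (2.3), multiplied by $(ab)^8$, is the conserved energy of (2.2). The equations are invariant under

$$
(a,b,c,K,G)\to(\ell a,\ell b,\ell c,\ell^4K,\ell^4G). \tag{2.4}
$$

### Regularity at the tip

We call a solution *regular* if $b,c>0$ and $K,\Phi$ are smooth and even at $\tau=0$, while $a$ is smooth and odd with $a'(0)=c(0)$. Then $\tau=0$ is a smooth light cone, or the origin of $\mathbb R^5$ after continuation to $S^4$. A subscript $0$ denotes a value at the tip.

Each choice of $(b_0,c_0,K_0,\Phi_0)$ gives exactly one regular solution. To see this, put $\alpha=1/\tau+\hat\alpha$. Write each of $\ln(a/\tau),\ln b,\ln c,\Phi,K$ as its tip value plus $\tau Y_a,\dots,\tau Y_K$ respectively. For $Y=(Y_a,\dots,Y_K,\hat\alpha,\beta,\gamma,p,x)$, equations (2.2) take the form $\tau Y'=LY+\tau R(\tau,Y)$ with $R$ analytic.

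The constant matrix $L$ is block triangular. Its one-dimensional blocks are $-1$ and $-4$. The remaining block comes from

$$
\tau Y_a'=\hat\alpha-Y_a,\qquad \tau\hat\alpha'=-8\hat\alpha-6Y_a+6Y_c-4\beta+O(\tau),
$$

and has eigenvalues $-2$ and $-7$. In the time $\ln\tau$, the fixed point $(\tau,Y)=0$ therefore has exactly one unstable direction. The analytic unstable manifold theorem gives a unique solution with $Y\to0$, analytic in $\tau$ and in the data. The symmetry $(\tau,Y)\to(-\tau,-Y)$ gives the required parities. The conserved energy vanishes at the tip, so (2.3) holds.

### Statement of the result

A *TypeA$_s$ solution* is a regular solution which, at the outer end of its radial range, satisfies

$$
K\to+\infty,\qquad \eta\to1,\qquad q\to4,\qquad e^\Phi\to g_s\in(0,\infty). \tag{2.5}
$$

These conditions follow from the KT boundary expansions used in [6–8]. With $r=Hab$, the scale $\Lambda$ is defined by

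$$
K=P^2g_s\ln\frac{r^2}{P^2g_s\Lambda^2}+o(1), \tag{2.6}
$$

which is the convention of eq. (2.10) of [8]. We also introduce

$$
k=\frac KG,\qquad Z=\frac{K+G/2}{b^4},\qquad g_0=e^{\Phi_0}.
$$

In sections 2–5, $C$ and the constants in $O(\cdot)$ estimates are pure numbers, independent of the solution, except in local expansions at the tip. We write $A\asymp B$ for $C^{-1}\le A/B\le C$.

**Theorem.** *Fix $P>0$ and $g_s>0$.*

*(a) There is a TypeA$_s$ solution for every $H/\Lambda>0$. There is also one for every $k_0>0$.*

*(b) Every TypeA$_s$ solution has $k_0>0$ and satisfies $1\le\eta\le2$ and $3\le Z\le5$ for all $\tau\ge0$. It obeys (2.6) for some $\Lambda$, and*

$$
\frac{H^2}{\Lambda^2}\asymp\Psi(k_0)\equiv\frac{e^{k_0}}{(1+k_0)\ln(2+1/k_0)} . \tag{2.7}
$$

*(c) Every TypeA$_s$ solution continues analytically through $\tau=0$ to an apparent horizon. The ten-dimensional fields are smooth there, and the area density ${\cal A}_{AH}$ is positive.*

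*(d) For sufficiently small $H/\Lambda$,*

$$
\ln\frac{g_s}{g_0}\asymp\ln\frac1{k_0}\asymp\frac{\Lambda^2}{H^2},\qquad {\cal A}_{AH}\le H^3P^4g_s^2\,e^{-\Lambda^2/(CH^2)} . \tag{2.8}
$$

The perturbative regime of [4, 5] is $k_0\gg1$.

## 3. Bounds on the shape of $T^{1,1}$

In this section we show that every TypeA$_s$ solution stays in the rectangle

$$
{\cal B}=\{1\le\eta\le2,\ \ 3\le Z\le5\}.
$$

One elementary fact will be used repeatedly. Suppose $\varphi'+\Gamma\varphi=S$, with $\Gamma=4/\tau+O(1)$ and $\varphi=O(1/\tau)$ at the tip. Then

$$
\varphi(\tau)=\int_0^\tau S(\tau_1)\,e^{-\int_{\tau_1}^\tau\Gamma}\,d\tau_1 . \tag{3.1}
$$

Thus $S>0$ implies $\varphi>0$, and $\Gamma\ge4$ implies $|\varphi|\le\frac14\sup|S|$.

### Signs

We have $K'=2Gx$ and $(a^4x)'=a^4K/b^4$. Hence $K$ keeps the sign of $K_0$, and vanishes identically if $K_0=0$. (Similar monotonicity arguments are used for antibranes in [12].) Condition (2.5) therefore forces $K_0>0$. We assume this from now on, so $K,x>0$ for $\tau>0$.

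Define $D=4\alpha-q$ and $J=4\alpha-p-qx$. From $q'=2jx-4\beta q$ and (2.2) we get ${\cal D}(qx)=q^2+2jx^2$, and then

$$
({\cal D}+q)D=12\rho+j(1-x)^2,\qquad \big(a^4(1-x)\big)'=a^4D,\qquad {\cal D}J=12\rho . \tag{3.2}
$$

The first of these is the radial form of the identity of Giddings, Kachru and Polchinski [13], with the de Sitter curvature included. Applying (3.1) to these equations and to that for $p$ gives

$$
D>0,\qquad 0<x<1,\qquad p>0,\qquad J>0 \tag{3.3}
$$

for as long as the solution exists.

### Equations for $\eta$ and $Z$

Let $\lambda=1/(1+2k)\in(0,1)$ and $\mu=1-\lambda$, so that $q=\mu Z$ and $j=2\lambda Z$. Define

$$
n=\big(\ln(K+G/2)\big)'=\lambda(4x+p),\quad U=(\ln\eta)'=2(\gamma-\beta),\quad W=(\ln Z)'=n-4\beta .
$$

Using $\lambda'=\lambda(p-n)$ and ${\cal D}x=q+(n-W)x$, we find

$$
{\cal D}n=\mu pn-4\lambda xW+\lambda\big(4q+j(1-x^2)\big).
$$

Together with (2.2), this gives

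$$
{\cal D}U=S_\eta\equiv12\eta(\eta-1)-2\lambda Z(1-x^2), \tag{3.4}
$$

$$
({\cal D}+4\lambda x)W=S_Z\equiv(Z-4)(4+\mu^2Z)-8(\eta-1)(2-\eta)+\lambda\mu\big[p(4x+p)-2Z(1-x^2)\big], \tag{3.5}
$$

$$
({\cal D}+4)(m-1)=3\rho+2(\eta-1)(2-\eta). \tag{3.6}
$$

The sources have definite signs outside and on the boundary of $\cal B$:

1. If $\eta\le1$, then $S_\eta<0$.

2. If $Z\ge5$, then $S_Z>0$ for any $\eta$. Indeed $8(\eta-1)(2-\eta)\le2$, so
$$
S_Z\ge\mu^2Z^2+4\lambda Z+2\lambda\mu Z-18\ge15\lambda^2-20\lambda+7\ge\tfrac13 .
$$

3. If $\eta\ge2$ and $Z\le5$, then $S_\eta\ge14$.

4. If $Z\le3$, $1\le\eta\le2$ and $p\le\frac52$, then
$$
S_Z\le\mu^2Z^2+4(1-\mu^2)Z-16+\tfrac{65}4\lambda\mu\le-4+\tfrac{65}4\mu-\tfrac{77}4\mu^2<0 .
$$

The condition on $p$ in item 4 is automatic if $1\le\eta\le2$ and $Z\le5$ on $[0,\tau]$. In that case (3.6) and ${\cal D}p\le10$ give

$$
m>1,\qquad p\le\tfrac52 . \tag{3.7}
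$$

### Estimates inside the rectangle

Suppose the solution lies in $\cal B$ on $[0,\tau]$. Then $S_\eta$, $S_Z$ and $n$ are $O(1)$. By (3.1) so are $U$ and $W$, and hence $\beta$ and $\gamma$. Since $\alpha>0$, the constraint gives $\alpha=\sqrt\rho+O(1)$. Therefore $(a/c)'=1+O(a/c)$, and

$$
\frac{1-e^{-C\tau}}C\le\frac ac\le\frac{e^{C\tau}-1}C . \tag{3.8}
$$

In particular,

$$
\rho\asymp1\ \text{ on }[\tfrac12,1],\qquad \rho,\ \alpha,\ m\le C\ \text{ for }\tau\ge\tfrac12 . \tag{3.9}
$$

Away from the tip, $x$ and the logarithmic derivatives of $a,b,c,G$ are thus bounded. A solution cannot break down while it remains in $\cal B$. We call a regular solution with $K_0>0$ *trapped* if it remains in $\cal B$ for all $\tau\ge0$.

### Every TypeA$_s$ solution is trapped

At a critical point of $\eta$, the source $S_\eta$ is a positive multiple of $\eta''$. This includes the tip, where ${\cal D}U=5U'$. The same holds for $Z$ and $S_Z$.

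By (2.5), $(\eta,Z)\to(1,4)$ at the outer end. Any violation of a bound defining $\cal B$ would therefore give an attained extremum. Items 1–4, applied in that order, exclude a minimum with $\eta<1$, a maximum with $Z>5$, a maximum with $\eta>2$, and a minimum with $Z<3$. So the solution stays in $\cal B$. Its radial range is infinite, since $K$ cannot then diverge at finite $\tau$.

## 4. The fivebrane throat and the KT region

We now prove the converse, that every trapped solution is TypeA$_s$, with estimates uniform in $k_0$.

### Monotonicity of the charge

Let $\kappa=K'/K=2x/k$. It vanishes at the tip and satisfies

$$
\kappa'=2j-\kappa^2-(4\alpha-p)\kappa . \tag{4.1}
$$

Since $4\alpha-p=J+qx>0$ and $j\le10$, we have $\kappa\le\sqrt{20}$. For $I=4\beta+qx-\frac12p$, equations (2.2) and (4.1) give

$$
{\cal D}I=8\eta(3-\eta)-\tfrac32j(1-x^2)\ge16-15>0,
$$

$$
({\cal D}+\kappa)\big(\kappa-\tfrac32p\big)=\tfrac12j(1-x^2)+\kappa I .
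$$

Hence $I>0$ and $p<\frac23\kappa$. As $(\ln k)'=\kappa-p$, we obtain

$$
\tfrac13\kappa\le(\ln k)'\le\kappa,\qquad \tfrac23x\le k'\le2x,\qquad kp\le\tfrac43 . \tag{4.2}
$$

We also note that $4m=J+I+\frac32p>J$.

Let $\tau_*$ be the first $\tau\ge1$ at which $k\ge\frac14$. We treat the regions on either side of $\tau_*$ separately.

### The throat

Suppose $\tau_*>1$. On $[0,\tau_*]$ we have $k\le\frac14$, so

$$
j\ge4,\qquad q\le\tfrac53,\qquad x=\tfrac12\kappa k\le\tfrac{\sqrt5}4 .
$$

For $\tau\ge\frac12$, it follows from (3.9) that $\kappa'\ge8-C\kappa$ and $p'\ge\frac{11}4-Cp$. Thus

$$
\kappa\asymp1,\qquad p\asymp1\qquad\text{on }[1,\tau_*]. \tag{4.3}
$$

By (4.2), $\tau_*$ is finite and $\tau_*\asymp\ln(1/k_0)$.

Next consider $f=a^2/\sqrt G=\eta/(\rho\sqrt j)$. In the throat $\rho f\asymp1$, and

$$
f'=\tfrac12fJ+\tfrac12qx\,f,\qquad (fJ)'=12\rho f-\big[4m-\tfrac12(J+qx)\big]fJ .
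$$

For $\tau\ge\frac12$ the bracket lies between $2m-\frac56>1$ and $C$. Also $0<fJ\le C$ at $\tau=\frac12$. Hence $fJ\asymp1$ on $[1,\tau_*]$.

By (4.2), $\int_0^{\tau_*}qx\,d\tau\le\frac53\cdot\frac32\cdot\frac14$. The equation for $f$ thus has a bounded integrating factor. With $f(1)\asymp1$, it gives $f\asymp\tau$.

If instead $\tau_*=1$, then (4.2) gives $k_0\ge\frac14e^{-\sqrt{20}}$ and $k_0\le k(1)\le k_0+2$. In both cases,

$$
\tau_*\asymp\ln(2+1/k_0),\qquad k(\tau_*)=k_0+O(1),\qquad \rho\asymp1/\tau\ \text{ on }[1,\tau_*]. \tag{4.4}
$$

### The KT region

Put $s=\tau-\tau_*\ge0$. Here $q\ge1$, so $x'\ge1-Cx$, and $x\ge1/C$ for $s\ge1$. By (4.2), $k$ grows at least linearly. There is thus a universal $s_0$ beyond which $\lambda\le\frac1{20}$. For $s\ge s_0$ we have $q\ge\frac{57}{20}$, $j\le\frac12$ and $n\le\frac{13}{40}$.

The logarithmic derivative of $\rho\sqrt Z/\eta$ is $\frac12n-2\alpha<\frac12(n-q)$. This is bounded above, and is less than $-1$ for $s\ge s_0$. Therefore

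$$
\rho\le C\rho(\tau_*)\,e^{-s}. \tag{4.5}
$$

Combining $(1-x)'=xD-q(1-x)$ with (3.2), we find for $s\ge s_0$

$$
(D+1-x)'\le12\rho-2(D+1-x).
$$

So $1-x=O(e^{-s})$. The inequalities ${\cal D}p\le20(1-x)$ and ${\cal D}(kp)\le10(1-x)+2p$, with the initial bounds (3.7) and (4.2), then give

$$
1-x,\quad p,\quad kp\ =\ O(e^{-s}). \tag{4.6}
$$

For $\eta$ and $Z$ we use a comparison argument. Suppose that $|\varphi|\le C$ and

$$
\varphi''+\Gamma\varphi'-\nu\varphi=O(e^{-s}),\qquad 4\le\Gamma\le C,\quad \nu\ge1 .
$$

The operator on the left sends $e^{-s}$ to at most $-4e^{-s}$. For small $\epsilon>0$ it sends $e^{\epsilon s}$ to a negative function. The maximum principle gives $|\varphi|\le Ce^{-s}+\vartheta e^{\epsilon s}$ for every $\vartheta>0$. Hence $\varphi=O(e^{-s})$.

Apply this first to (3.4), with $\varphi=\ln\eta$ and $\nu=12\eta(\eta-1)/\ln\eta$. Then apply it to (3.5), with $\varphi=\ln(Z/4)$ and $\nu=(Z-4)(4+\mu^2Z)/\ln(Z/4)$. Using also (3.6), we obtain

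$$
\eta-1,\quad Z-4,\quad m-1\ =\ O(e^{-s}). \tag{4.7}
$$

Equations (4.6) and (4.7), with $k\to\infty$, imply (2.5). More explicitly, in the coordinate $r=Hab$ the metric is

$$
h^{-1/2}(-dt^2+e^{2Ht}d\bar x^2)+h^{1/2}\Big[\frac{\eta\,dr^2}{m^2}+r^2\Big(\eta\,e_\psi^2+\sum_i(e_{\theta_i}^2+e_{\phi_i}^2)\Big)\Big],\qquad h=\frac{K+G/2}{Zr^4}.
$$

It approaches the KT form with corrections that decay as a power of $r$.

### The value of $H/\Lambda$

Define

$$
\delta(\tau)=k-\ln\frac{a^2b^2}G=k+\ln\frac{j\rho}\eta .
$$

By (4.6) and (4.7),

$$
\delta'=2(x-m)+p-kp=O(e^{-s}). \tag{4.8}
$$

So $\delta$ converges. Since $G$ converges exponentially while $k$ grows linearly, (2.6) holds, with $\ln(H^2/\Lambda^2)=\delta(\infty)$. Using (4.4) and $j\asymp1/(1+k)$,

$$
\ln\frac{H^2}{\Lambda^2}=\delta(\tau_*)+O(1)=k_0-\ln(1+k_0)-\ln\tau_*+O(1).
$$

This is (2.7), and it completes the proof of part (b).

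The function $\Psi$ increases from $0$ to $\infty$. Small $H/\Lambda$ therefore means small $k_0$ and $\tau_*\asymp\Lambda^2/H^2$. By (4.3) and (4.6), $\ln(g_s/g_0)=\int_0^\infty p\,d\tau\asymp\tau_*$ in this regime. This proves the first half of (2.8).

### The limit $H\to0$

The limiting throat can be identified exactly. Take trapped solutions with $k_0\to0$, normalized by (2.4) to $G_0=P^2$, and any subsequence along which $(\eta_0,Z_0)$ converges. By continuous dependence and the uniform bounds of section 3, the subsequence converges on bounded intervals of $\tau$. The limit is a global solution in $\cal B$ with $K=x=0$ and $\lambda=1$.

For $\varphi=\ln(2\eta^2/Z)$, equations (3.4) and (3.5) now give

$$
\varphi''+4m\varphi'=8Z(e^\varphi-1).
$$

If $\varphi(0)\ne0$, then $|\varphi|$ increases by (3.1), and it is unbounded because $m\le C$ at large $\tau$. This is impossible in $\cal B$. So $\varphi(0)=0$, and uniqueness gives $\varphi\equiv0$. Equation (3.4) then reads ${\cal D}U=4\eta(2\eta-3)$, and the same argument gives

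$$
\eta\equiv\tfrac32,\qquad Z\equiv\tfrac92 .
$$

The limit is therefore independent of the subsequence.

In the S-dual string frame, $e^{-\Phi/2}ds_{10}^2$, this solution is a direct product. Its compact factor is

$$
\frac P{18}\Big[\big(d\psi+\textstyle\sum_i\cos\theta_i\,d\phi_i\big)^2+\sum_i(d\theta_i^2+\sin^2\theta_i\,d\phi_i^2)\Big],
$$

the target space of the $T^{1,1}$ conformal sigma model of [14]. The other factor is the de Sitter continuation of Bryant's steady Ricci soliton [15] in five dimensions. The product is also the constant-radius abelian solution of the wrapped fivebrane equations of [16]. It is the $dS_4$ analogue of the little string background in section 3 of [4].

## 5. Resolution of the KT singularity at any expansion rate

To prove part (a), we must find a trapped solution with a prescribed value $\delta_\star$ of $\delta(\infty)$. Set $\Phi_0=0$. Any $g_s$ can be restored afterwards by (2.4), which leaves $\delta$ and $k$ unchanged. The tip data are then $d=(\eta_0,Z_0,k_0)$, which we take in the box

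$$
{\cal Q}={\cal B}\times[k_-,k_+],\qquad 0<k_-<k_+<\infty .
$$

Let $\tau_e(d)\in[0,\infty]$ be the first time at which $(\eta,Z)$ lies on $\partial{\cal B}$.

A solution that reaches $\partial{\cal B}$ leaves $\cal B$ immediately. Its velocity normal to the face is either outward or zero. If it is zero, items 1–4 and (3.7) show that the acceleration is strictly outward. This also covers the corners and the case $\tau_e=0$.

The solution is thus in the interior of $\cal B$ before $\tau_e$, and outside $\cal B$ just afterwards. Continuous dependence on the data makes $\tau_e:{\cal Q}\to[0,\infty]$ continuous. In particular, the set ${\cal S}=\{\tau_e=\infty\}$ of trapped data is closed.

On $\cal S$ the time $\tau_*$ is bounded, so (4.8) shows that $\delta(\tau)$ converges uniformly. The function $\delta(\infty)-\ln\Psi(k_0)$ is therefore continuous on $\cal S$. By (2.7) it is bounded by a constant independent of $k_\pm$. Tietze's theorem extends it to a continuous function $E$ on $\cal Q$ with the same bound. Put

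$$
\tilde\delta=\ln\Psi(k_0)+E .
$$

Choose $k_-$ so small and $k_+$ so large that $\tilde\delta<\delta_\star$ on the face $k_0=k_-$ and $\tilde\delta>\delta_\star$ on the face $k_0=k_+$.

For each positive integer $l$, define a continuous map ${\cal Q}\to\mathbb R^3$ by

$$
d\mapsto\Big(\eta(\tau_l)-\tfrac32,\ \ Z(\tau_l)-4,\ \ \tilde\delta(d)-\delta_\star\Big),\qquad \tau_l=\min\big(l,\tau_e(d)\big).
$$

When $(\eta_0,Z_0)\in\partial{\cal B}$ we have $\tau_l=0$. Each component therefore has opposite signs on the corresponding pair of opposite faces of $\cal Q$. The Poincaré–Miranda theorem [17] states that a continuous map of a box with this property has a zero. Call it $d_l$.

The point $(\frac32,4)$ is interior to $\cal B$, so $\tau_e(d_l)>l$. Any limit point $d$ of the $d_l$ has $\tau_e(d)=\infty$ and $\tilde\delta(d)=\delta_\star$. By section 4, it defines a TypeA$_s$ solution with $\ln(H^2/\Lambda^2)=\delta_\star$.

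Fixing $k_0$ and keeping only the first two components of the map gives a solution for every $k_0>0$. This proves part (a).

## 6. The apparent horizon

The rapid growth of curvature reported in [7] occurs behind the light cone $\tau=0$, so we must also control that region. Define

$$
\varpi(\tau)=\exp\Big(-\int_\tau^\infty\sqrt\rho\,d\tau_1\Big),\qquad Ht_+=Ht+\ln\varpi .
$$

The integral converges by (4.5). The five-dimensional part of (2.1) takes the ingoing Eddington–Finkelstein form

$$
-H^2a^2dt_+^2+2Hac\,d\tau\,dt_++(Ha/\varpi)^2e^{2Ht_+}d\bar x^2 .
$$

The functions $a^2$, $ac/\tau$ and $a/\varpi$ are even and analytic, and the last two are nonzero at the tip. In the coordinate $\tau^2$, the solution therefore continues analytically to $\tau^2<0$.

A surface of fixed $t_+$ and $\tau$ has area ${\cal A}\,e^{3Ht_+}$ per unit comoving volume and unit volume of $T^{1,1}$, where ${\cal A}=(Ha/\varpi)^3b^4c$. Along the outgoing null rays, $d\tau/dt_+=Ha/(2c)$, and

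$$
\frac d{dt_+}\ln\big({\cal A}e^{3Ht_+}\big)=\frac{3H}2(1+v),\qquad v\equiv\frac{a\xi}c .
$$

The apparent horizon, as defined in [7] and in eq. (2.16) of [8], is thus at $v=-1$. On the light cone $v=1$.

Put $\tau=iT$ and $a\to ia$. Redefine $\alpha,\beta,\gamma,p,x$ using $d/dT$, and $\rho=c^2/a^2$ using the new real $a$. The function $v$ keeps its form. The constraint and the dilaton equation become

$$
12\rho(v^2-1)=X+V,\qquad \frac d{dT}\big[(ab)^4p\big]=-(ab)^4j(1+x^2). \tag{6.1}
$$

The first three equations of (2.2) combine to $d\xi/dT+4m\xi=3\rho+\frac13V$. In the conformal time $d\sigma=\sqrt\rho\,dT$, we then have

$$
\frac{dv}{d\sigma}=-(1-v^2)-\frac X{3\rho},\qquad \frac d{d\sigma}\ln\big[a(b^4c)^{1/3}\big]=v . \tag{6.2}
$$

At $T=0$, part (b) gives $\frac12q^2+j\le\frac52Z\le\frac{25}2$ and $4\eta^2-24\eta\le-20$. So $V<0$ there, while $X=0$. By (6.1), $|v|<1$ for small $T>0$. Measure $\sigma$ from one such time $T_1$.

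Suppose that $|v|<1$ on the whole maximal interval $[T_1,T_{\max})$. Then $X+V<0$, which is equivalent to

$$
X+\tfrac12q^2+j+4(\eta-3)^2<36 . \tag{6.3}
$$

In particular $p$ is bounded. By (6.1), $(ab)^4|p|$ is positive and increasing. Hence $ab$ is bounded away from zero.

The first equation of (6.2) gives $\int(X/\rho)\,d\sigma\le6$. Since

$$
\frac X\rho\ge4\Big(\frac{d\ln b}{d\sigma}\Big)^2+\Big(\frac{d\ln c}{d\sigma}\Big)^2,
$$

the Cauchy–Schwarz inequality shows that $\ln b$ and $\ln c$ change by at most $\sqrt{6\sigma}$. There are now two cases.

* If $\sigma\to\infty$, then (6.2) forces $v\to-1$ and $\ln a=-\sigma+o(\sigma)$. So $ab\to0$, which we have just excluded.

* If $\sigma$ stays bounded, then $a,b,c$ stay bounded above and away from zero, so $T_{\max}$ is finite. By (6.3) and $|v|<1$, all the fields and their first derivatives stay bounded. The solution then extends beyond $T_{\max}$, a contradiction.

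Hence $|v|=1$ is reached at a regular point of the solution. Until then $v$ decreases, so $v=-1$ at that point. The crossing is transversal, because $X\ge\frac12p^2>0$. This proves part (c).

Finally, $d\ln{\cal A}/d\sigma=3(v-1)<0$, so ${\cal A}_{AH}$ is smaller than the value ${\cal A}_0$ on the light cone. The latter can be estimated from outside. By (3.8), (4.4) and (4.5),

$$
\lim_{\tau\to0}\frac a\varpi=c_0\,e^{O(\sqrt{\tau_*})} .
$$

For small $k_0$ we have $b_0^4c_0^4\asymp P^4g_0^2$. Thus

$$
{\cal A}_0=H^3P^4g_s^2\,(g_0/g_s)^2\,e^{O(\Lambda/H)} .
$$

Together with $\ln(g_s/g_0)\asymp\Lambda^2/H^2$, this gives the second half of (2.8). The theorem is proved.

## 7. Concluding remarks

We have shown that any nonzero expansion rate resolves the KT singularity in classical supergravity, with chiral symmetry unbroken. The radial equations on $S^4$ are the same, so the solutions sought in [5] exist for every radius of the sphere. The two non-conformal examples of [4] also turn out to be linked: at small $H$, the interior of the cascading solution approaches a de Sitter fivebrane throat.

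The breakdown of the supergravity approximation discussed in [7] does occur, but its location depends on the 't Hooft coupling. For small $k_0$, the squared string frame radius of $T^{1,1}$ at the tip is $e^{\Phi_0/2}b_0^2\asymp Pg_0$. By (2.8), it is large in string units only if

$$
\frac{H^2}{\Lambda^2}\gtrsim\frac1{\ln(g_sM)} .
$$

This bound tends to zero as $g_sM\to\infty$. At fixed $H/\Lambda$, all string frame curvatures scale as $1/(g_sM)$, including those at the apparent horizon.

In [7, 8] the zero-entropy TypeB vacuum was identified as the late-time attractor for $H\lesssim0.7\Lambda$, on the ground that no solution with positive entropy density exists there. Parts (a) and (c) show that such a solution always exists in classical supergravity. We do not claim that it is the attractor. The numerical spectra of [8] show a chiral symmetry breaking instability of the TypeA$_s$ branch below $H\approx0.92\Lambda$, and we have not studied stability. The product form of the limiting throat should make that question tractable at small $H$.

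We have also not proved uniqueness at fixed $H/\Lambda$, although parts (b)–(d) apply to every solution. The sharp constants in (2.8) remain to be found. They should be determined by a Minkowski space flow from the $T^{1,1}$ fivebrane throat to the KT region.
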